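\documentclass{amsart}

\usepackage{amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\slk}{{\rm sl}}
\newcommand{\mon}{{\rm mon}}
\newcommand{\std}{{\rm std}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of the characterization of lens spaces]{A short proof of the dynamical characterization of universally tight lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hryniewicz, Licata and Salom\~ao characterized the standard contact lens spaces by the existence of a Reeb flow with a suitable rationally unknotted closed orbit. We give a short proof which does not construct an open book. We cap off the complement of the orbit with a circle bundle, creating no contractible closed orbit, and then use the known existence of index $2$ orbits on closed manifolds that are reducible or overtwisted. The argument also shows that the tightness hypothesis of the theorem can be dropped.
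\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

A small amount of information on the closed orbits of a Reeb flow can determine the manifold that carries it. The first result of this type is due to Hofer, Wysocki and Zehnder~\cite{char1,char2}, who recognized the tight $3$-sphere from an unknotted closed orbit with self-linking number $-1$ and conditions on Conley-Zehnder indices. Hryniewicz, Licata and Salom\~ao~\cite{HLS} extended this to lens spaces and to possibly degenerate contact forms.

These proofs foliate the complement of the orbit by projections of pseudo-holomorphic planes. The purpose of this note is to show that the characterization does not need the foliation. The spanning disk of the orbit already splits off a lens space as a connected summand, so the dynamics is needed only to show that one embedded sphere bounds a ball. An elementary surgery turns this into a question about closed manifolds whose answer is known.

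\subsection{Lens spaces}

Let $1\leq q\leq p$ be coprime. The lens space $L(p,q)$ is the quotient of the unit sphere $S^3\subset\C^2$ by the group generated by
\[
(z_1,z_2)\mapsto(e^{2\pi i/p}z_1,e^{2\pi iq/p}z_2).
\]
In particular $L(1,1)=S^3$. The invariant contact form $\lambda_0=\frac12\sum_j(x_jdy_j-y_jdx_j)$, where $z_j=x_j+iy_j$, induces a form on $L(p,q)$ with the same name. Its kernel $\xi_\std$ is tight.

\subsection{Preliminary notions}

Contact structures are co-oriented, and they orient the underlying manifold. Transverse knots are oriented by the co-orientation. A closed Reeb orbit may be multiply covered. It is \emph{prime} if it is not, and $P^k$ is the $k$-fold iterate of $P$. If $c_1(\xi)$ vanishes on $\pi_2(M)$, then each contractible closed Reeb orbit $P$ has a Conley-Zehnder index $\mu_{CZ}(P)$ and a transverse rotation number $\rho(P)$, see \S\ref{ssec_index}.

\begin{definition}
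A transverse knot $K\subset(M,\xi)$ is \emph{$p$-unknotted} if it has a \emph{$p$-disk}. This is an immersion $u:\D\to M$ of the closed unit disk that embeds the interior into $M\setminus K$ and restricts to an orientation preserving $p$-fold covering $\partial\D\to K$. The \emph{self-linking number} $\slk(K)$ is $p^{-2}$ times the intersection number of $u$ with the push-off of $u|_{\partial\D}$ along a nowhere vanishing section of $u^*\xi$. The \emph{monodromy} $\mon(K)\in\Z/p\Z$ is the winding number along $\partial\D$ of the normal derivative of $u$, relative to any framing of $K$.
\end{definition}

Throughout the paper both invariants are computed from one fixed $p$-disk.

\subsection{Characterizing lens spaces}

The following is \cite[Theorem~1.3]{HLS}, except that there $\xi$ is also assumed to be tight.

\begin{theorem}\label{main}
Fix an integer $p\geq1$ and a closed connected contact $3$-manifold $(M,\xi)$ such that $c_1(\xi)$ vanishes on $\pi_2(M)$. The following are equivalent.
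\begin{itemize}
\item[(A)] $(M,\xi)$ is contactomorphic to $(L(p,k),\xi_\std)$ for some $k$.
\item[(B)] Some defining contact form $\lambda$ has a prime closed Reeb orbit $K$ such that
\begin{itemize}
\item[i)] $K$ is $p$-unknotted, $\slk(K)=-1/p$ and $\mu_{CZ}(K^p)\geq3$;
\item[ii)] $\rho(P)\neq1$ for every closed Reeb orbit $P\subset M\setminus K$ which is contractible in $M\setminus K$.
\end{itemize}
\end{itemize}
If {\rm(B)} holds and $\mon(K)=-q$ with $1\leq q\leq p$, then {\rm(A)} holds with $k=q$.
\end{theorem}

The form $\lambda$ may be degenerate. The implication (A)$\Rightarrow$(B) is a computation with $\lambda_0$, see Lemma~\ref{lem_model}. The rest of the theorem follows at once from the next two propositions. The \emph{exterior} of $K$ is the complement of an open tubular neighborhood.

\begin{proposition}\label{prop_exterior}
If {\rm(B)} holds in Theorem~\ref{main}, then the exterior of $K$ is a solid torus and $\xi$ is tight on $M\setminus K$.
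\end{proposition}

\begin{proposition}\label{prop_standard}
Let $K$ be a $p$-unknotted transverse knot in a closed connected contact $3$-manifold $(M,\xi)$, with $\slk(K)=-1/p$ and $\mon(K)=-q$, $1\leq q\leq p$. If the exterior of $K$ is a solid torus and $\xi$ is tight on $M\setminus K$, then $(M,\xi)$ is contactomorphic to $(L(p,q),\xi_\std)$.
\end{proposition}

The new part of the paper is the proof of Proposition~\ref{prop_exterior}. We blow up $K$ to a torus and attach the product of a circle with a one-holed torus. Condition i) says that the linearized flow along $K$ turns faster than the $p$-disk. This lets us extend $\lambda$ so that none of the new closed orbits is contractible. By ii), the resulting closed manifold has no contractible orbit with rotation number $1$. It is therefore irreducible and tight.

\subsection{Relation to earlier work}

The proof in~\cite{HLS} follows a Bishop family on the $p$-disk until it breaks along $K^p$, and extracts a fast plane from the limit. It then develops compactness, intersection and weighted Fredholm theory for fast planes with a multiply covered asymptotic orbit, and assembles the planes into a rational open book. Finally it appeals to the classification of universally tight structures on lens spaces. None of these steps appears here, and no result of~\cite{HLS} is used. The later related papers~\cite{HSW,HSS} also work with moduli spaces of curves asymptotic to the given orbits.

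Our only analytic input is Theorem~\ref{thm_index2}, a general existence theorem for closed orbits which involves no distinguished knot and gives no information on linking. It comes from Hofer's proof of the Weinstein conjecture for overtwisted structures and for $\pi_2\neq0$~\cite{93}, and from the index estimates of Hofer, Wysocki and Zehnder~\cite{unknotted,char2}. Its consequence for dynamically convex forms is already quoted as background in~\cite[Theorem~1.8]{HLS}. We take the statement from Cioba and Wendl~\cite{CW}, but do not use their main conclusion, that the orbit is unknotted. Their statement for reducible manifolds relies on the Poincar\'e conjecture, and hence so does our proof, to exclude a homotopy sphere summand. The proof in~\cite{HLS} does not. It also produces global surfaces of section \cite[Theorem~1.12]{HLS}, a separate result which we do not reprove.

Several of our ideas have precedents. The lens space summand is noted in~\cite{BE,HLS}, and the survey~\cite{survey} points out that the role of the dynamical hypothesis is to make the other summand trivial. Etnyre and Ghrist~\cite{EG} proved tightness by combining surgery along closed Reeb orbits with Hofer's theorem. Kegel, Schneider and Zehmisch~\cite{KSZ} recognized solid tori by completing a knot exterior that has no closed orbits and is standard near its boundary. Our cap is a version of the contact fiber sum, see~\cite{geiges,wendl}. Blowing up an orbit and averaging a closed $1$-form are familiar from the theory of cross sections~\cite{fried}. Proposition~\ref{prop_standard} can be deduced from~\cite[Theorem~4.2]{BE}, but we prove it directly by Eliashberg's method of cutting down to a ball.

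\section{Preliminaries}

\subsection{Contact geometry background}

We use two classical facts about tight contact structures. The first is a consequence of Giroux's elimination lemma~\cite{giroux}, see \cite{eli93}, \cite[Section~5]{93} and \cite[Section~3]{char1}.

\begin{theorem}\label{thm_elimination}
Let $D$ be an embedded disk in a tight contact $3$-manifold, whose boundary is transverse and has self-linking number $-1$ with respect to $D$. Keeping a neighborhood of $\partial D$ fixed, one can move $D$ by an arbitrarily $C^0$-small isotopy so that its characteristic foliation has exactly one singular point, and so that near this point there are cylindrical coordinates with $\xi=\ker(dz+r^2d\vartheta)$ and $D=\{z=0\}$.
\end{theorem}

\begin{theorem}[Eliashberg {\cite[Theorem~2.1.3]{eli92}}]\label{thm_ball}
Two tight contact structures on the closed $3$-ball which agree near the boundary are isotopic relative to the boundary.
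\end{theorem}

\subsection{Rotation numbers and orbits of index $2$}\label{ssec_index}

Let $P$ be a closed Reeb orbit with a capping disk, and trivialize $\xi$ over the disk. The \emph{transverse rotation number} $\rho(P)$ is the asymptotic number of turns per period made by a non-zero vector of $\xi$ under the linearized flow along $P$. It varies continuously when the form, the orbit and the disk vary in the $C^\infty$-topology. If $c_1(\xi)$ vanishes on $\pi_2$, then neither $\rho(P)$ nor $\mu_{CZ}(P)$ depends on the disk. As in~\cite{convex,HLS}, the index is extended lower semicontinuously to degenerate orbits. We need only the standard relations
\begin{equation}\label{mu_rho}
\begin{aligned}
\mu_{CZ}(P)\geq3 \ &\Leftrightarrow \ \rho(P)>1,\\
P\text{ is nondegenerate and }\mu_{CZ}(P)=2 \ &\Rightarrow \ \rho(P)=1.
\end{aligned}
\end{equation}

A $3$-manifold is \emph{reducible} if it contains an embedded sphere that bounds no ball.

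\begin{theorem}[{\cite[Theorems~1.2 and~1.12]{CW}}]\label{thm_index2}
Let $\alpha_N$ be a contact form on a closed connected $3$-manifold $N$. Suppose that $N$ is reducible or that $\ker\alpha_N$ is overtwisted. For every $A>0$ there is $T_A>0$ such that every nondegenerate contact form $F\alpha_N$ with $0<F<A$ has a contractible closed Reeb orbit of period less than $T_A$ whose Conley-Zehnder index with respect to some capping disk is $2$.
\end{theorem}

The period bound is stated in~\cite{CW} for one value of $A$. The other values follow by multiplying the form by a constant.

\section{Topological lemmas and constructions}\label{sec_topology}

\subsection{The $p$-disk near its boundary}

Let $K\subset(M,\xi)$ be a transverse knot with a $p$-disk $u$. By the contact neighborhood theorem~\cite[Section~2.5]{geiges} there are coordinates $(\theta,w)\in\R/\Z\times\C$ near $K=\{w=0\}$ such that
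\begin{equation}\label{tube}
\xi=\ker\alpha,\qquad \alpha=d\theta+s\,d\phi,\qquad w=\sqrt s\,e^{2\pi i\phi}.
\end{equation}
The positive parametrization of $K$ and the framing can be prescribed. We trivialize $\xi$ on this tube by $dw$. In this trivialization let $m$ be the winding number along $\partial\D$ of the normal derivative of $u$, and let $\ell$ be that of a nowhere vanishing section of $u^*\xi$. Thus $\mon(K)=m \bmod p$, and a change of framing adds an arbitrary multiple of $p$ to $m$. Put
\[
\eta=p\,d\phi-m\,d\theta,\qquad U=\{s\leq\epsilon\},\qquad E=M\setminus\{s<\epsilon\}.
\]

\begin{lemma}\label{lem_disk}
The integers $p$ and $m$ are coprime, and $\slk(K)=(\ell-m)/p$. For every small $\epsilon>0$ there is a properly embedded disk $D\subset E$ with the following properties.
\begin{itemize}
\item[(a)] Near $\partial E$ it is given by $p\phi=m\theta \bmod 1$.
\item[(b)] Its boundary is transverse, with self-linking number $\ell-m$ relative to $D$.
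\item[(c)] $E=(S^1\times\D)\#M'$ for a closed manifold $M'$, and $D$ is a meridian disk of the first summand.
\end{itemize}
\end{lemma}

\begin{proof}
Since $u$ is an immersion, $|w\circ u|$ has non-zero radial derivative near $\partial\D$. Also $u^{-1}(K)=\partial\D$. So for small $\epsilon$ the set $u^{-1}(U)$ is a collar of $\partial\D$, and $u(\D)\cap E$ is a properly embedded disk. Its boundary is a simple closed curve of class $(p,m)$ in the $(\theta,\phi)$-torus $\partial E$. Hence $\gcd(p,m)=1$, and an isotopy supported in the tube turns this disk into a disk $D$ satisfying (a).

The intersection number with $u$ of a loop in $U\setminus K$ is the integral of $\eta$ over the loop. The push-off that defines $\slk(K)$ has class $(p,\ell)$, so $p^2\slk(K)=p\ell-mp$.

The curve $\partial D$ is positively transverse because $p+m\epsilon>0$. Along it, a nowhere vanishing section of $\xi|_D$ has winding number $\ell$. The vector $\partial_s$ spans $TD\cap\xi$ there and has winding number $m$. The difference is the self-linking number, which gives~(b). A regular neighborhood of $\partial E\cup D$ in $E$ is a solid torus with an open ball removed, which gives (c).
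\end{proof}

\subsection{The standard example}

\begin{lemma}\label{lem_model}
The image $K_0\subset L(p,q)$ of the circle $\{z_2=0\}$ is a prime closed Reeb orbit of $\lambda_0$ satisfying {\rm i)} and {\rm ii)}. Its monodromy is $-q$ and its exterior is a solid torus.
\end{lemma}

\begin{proof}
The hemisphere $\{z_2\in[0,1]\}\subset S^3$ projects to a $p$-disk for $K_0$. Along its boundary the contact plane is $0\times\C$, and the invariant section $(0,z_1^q)$ frames $K_0$. Relative to this section, the inward normal $(0,1)$ has winding number $m=-q$, and the global section $(-\bar z_2,\bar z_1)$ has winding number $\ell=-q-1$. Thus $\mon(K_0)=-q$ and $\slk(K_0)=-1/p$.

The Reeb flow on $S^3$ is multiplication by $e^{2it}$. A contractible closed orbit in $L(p,q)$ lifts to a $k$-fold Hopf fiber for some $k\geq1$, and so has $\rho=2k>1$. With~\eqref{mu_rho} this gives i) and ii). The exterior of $K_0$ is a disk bundle over the image of $\{z_1=0\}$.
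\end{proof}

\section{Capping off the complement of the orbit}

In this section we prove Proposition~\ref{prop_exterior}. Assume (B), and multiply $\lambda$ by a constant so that $K$ has period $1$. We use the notation of Section~\ref{sec_topology}, with $\theta$ equal to the Reeb time along $K$. By Lemma~\ref{lem_disk} we have $\ell=m-1$.

\subsection{Blowing up the orbit}

On the tube~\eqref{tube} write $\lambda=\alpha/H$ with $H>0$. The Reeb vector field of any form $\alpha/H$ is
\begin{equation}\label{reeb}
X=(H-sH_s)\,\partial_\theta+H_s\,\partial_\phi+(sH_\theta-H_\phi)\,\partial_s .
\end{equation}
Since $K$ is a Reeb orbit parametrized by $\theta$, we have $H=1$ and $dH=0$ along $K$. By Taylor's formula $H=1+s\,g(\theta,\phi,\sqrt s)$ with $g$ smooth. We compactify $M\setminus K$ by adding the torus $\T=\{s=0\}$, with $(\theta,\phi,s)$ as a smooth chart. Then $H$ is of class $C^1$ up to $\T$. So $X$ extends continuously, and on $\T$ it is the smooth vector field
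\[
X_0=\partial_\theta+b\,\partial_\phi,\qquad b(\theta,\phi):=g(\theta,\phi,0).
\]
The flow $\varphi_t$ of $X_0$ is the action of the linearized Reeb flow on the rays of $\xi|_K$.

\begin{lemma}\label{lem_form}
There is a closed $1$-form $\bar\eta$ on $\T$, cohomologous to $\eta$, such that $\bar\eta(X_0)>0$ and $\bar\eta(\partial_\phi)>0$.
\end{lemma}

\begin{proof}
The flow $\varphi_t$ is the suspension of a circle diffeomorphism. So along its trajectories $(\phi(t)-\phi(0))/t$ converges to a constant $\nu$, uniformly in the initial point. By definition $\rho(K^p)=p\nu-\ell$. Put
\[
\bar\eta=\frac1L\int_0^L\varphi_t^*\eta\;dt .
\]
This form is closed and cohomologous to $\eta$. As $L\to\infty$, the function $\bar\eta(X_0)$ converges uniformly to
\[
p\nu-m=\rho(K^p)-1,
\]
which is positive by i) and~\eqref{mu_rho}. Finally, $d\varphi_t(\partial_\phi)$ is a positive multiple of $\partial_\phi$, so $\bar\eta(\partial_\phi)>0$ for every $L$.
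\end{proof}

\subsection{The cap}

Fix an integer $c\geq\max b$ and a smooth nondecreasing function $\chi:[-1,0]\to[0,1]$ that equals $0$ near $-1$ and $1$ near $0$. For small $\delta>0$ attach the collar $C=\T\times\{-\delta\leq s\leq0\}$ along $\T$. Extend the form $\alpha/H$ over $C$ by setting
\[
H=1+sa,\qquad a=c+\chi(s/\delta)\,(b-c).
\]
The extended function $H$ is positive and of class $C^1$. On $C$ we have $s\leq0$, $a\geq b$, $a_s\leq0$ and $a_s=O(1/\delta)$. Therefore
\[
H_s=a+sa_s\geq b,\qquad H-sH_s=1-s^2a_s=1+O(\delta).
\]
Pull $\bar\eta$ back to $C$. By~\eqref{reeb} and Lemma~\ref{lem_form},
\begin{equation}\label{positive}
\bar\eta(X)=\bar\eta(X_0)+(H_s-b)\,\bar\eta(\partial_\phi)+O(\delta)>0\quad\text{on }C
\end{equation}
if $\delta$ is small enough.

Near $s=-\delta$ we have $H=1+cs$. In the coordinates
\[
\psi=\phi-c\theta,\qquad \tau=\theta-\psi,\qquad \sigma=1+\frac{s}{1+cs}
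\]
the form $\alpha/H$ becomes $d\tau+\sigma\,d\psi$ there. The function $\sigma$ increases with $s$, and its value $\sigma_0$ at $s=-\delta$ is positive for small $\delta$. We now fix $\delta$.

Let $\Sigma$ be a torus with an open disk removed, with coordinates $(\sigma,\psi)$, $\sigma\leq\sigma_0$, near its boundary. Choose an area form of total area $\sigma_0$ that equals $d\sigma\wedge d\psi$ near $\partial\Sigma$. It has a primitive $\beta$ that equals $\sigma\,d\psi$ near $\partial\Sigma$. Attach to $C$ the manifold $W=\R/\Z\times\Sigma$ with the contact form $d\tau+\beta$, whose Reeb vector field is $\partial_\tau$.

The result is a closed smooth manifold
\[
N=(M\setminus K)\cup C\cup W
\]
with a contact form $\lambda_N$ that extends $\lambda|_{M\setminus K}$. This form is of class $C^1$, and smooth away from $\T$. Its kernel $\zeta$ is smooth everywhere, since it equals $\ker\alpha$ near $\T$. Its Reeb vector field, still called $X$, is continuous and nowhere zero.

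\begin{lemma}\label{lem_orbits}
Every closed integral curve of $X$ is either a closed Reeb orbit of $\lambda$ in $M\setminus K$, or is freely homotopic to a loop in $\T$ on which $\eta$ has positive integral.
\end{lemma}

\begin{proof}
The field $X$ is smooth on $M\setminus K$ and near $W$, and it has a complete flow on each of $M\setminus K$ and $W$. Hence an integral curve that meets one of these two sets stays in it. Every other integral curve lies in $C$, where~\eqref{positive} gives the claim. A closed orbit in $W$ covers a circle fiber, so it is homotopic to a closed orbit in $\partial W\subset C$.
\end{proof}

\subsection{Topology of the capped manifold}

By Lemma~\ref{lem_disk}(c) we have
\[
N=Y\#M',\qquad Y=(S^1\times\D)\cup W.
\]
Let $\gamma$ be the core of $S^1\times\D$. The class of $\eta$ is primitive and vanishes on the meridian $\partial D$. So, with a suitable orientation of $\gamma$, a loop in $\T$ on which $\eta$ has integral $n$ is freely homotopic to $\gamma^n$.

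\begin{lemma}\label{lem_topology}
The loop $\gamma$ has infinite order in $\pi_1(Y)$ and in $\pi_1(N)$. The map $\pi_1(M\setminus K)\to\pi_1(N)$ is injective, and $c_1(\zeta)$ vanishes on $\pi_2(N)$.
\end{lemma}

\begin{proof}
By~\eqref{positive} the circle fiber of $\partial W$ is homotopic in $S^1\times\D$ to $\gamma^n$ with $n>0$. Hence the fibration of $W$ extends to a Seifert fibration of $Y$ over a torus, with at most one singular fiber. The base orbifold is covered by $\R^2$, so $\pi_2(Y)=0$ and the fiber has infinite order in $\pi_1(Y)$, see~\cite[\S3]{scott}. Then $\gamma$ has infinite order too, and
\[
\pi_1(M\setminus K)=\langle\gamma\rangle*\pi_1(M')\longrightarrow\pi_1(Y)*\pi_1(M')=\pi_1(N)
\]
is injective.

The maps that collapse one summand of $N$ give an isomorphism from $H_2(N)$ to $H_2(Y)\oplus H_2(M')$. Since $\pi_2(Y)=0$, a spherical class is sent to $(0,B)$ with $B$ spherical. A sphere representing $B$ can be pushed off the ball used for the connected sum. It then lies in $M\setminus K$ and represents the original class. There $\zeta=\xi$, and $c_1(\xi)$ vanishes on spheres.
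\end{proof}

\subsection{Proof of Proposition~\ref{prop_exterior}}

We claim that $N$ is irreducible and $\zeta$ is tight. Suppose not. Write $\lambda_N=F\alpha_N$, where $\alpha_N$ is a smooth defining form for $\zeta$. The function $F$ is positive, of class $C^1$, and smooth away from $\T$. By mollifying we find smooth positive functions $F_n$ with
\[
F_n\to F\quad\text{in }C^1(N)\text{ and in }C^\infty_{\rm loc}(N\setminus\T).
\]
Nondegenerate defining forms are $C^\infty$-dense~\cite[Proposition~6.1]{convex}, so we may assume that each $F_n\alpha_N$ is nondegenerate. The Reeb vector fields $X_n$ of these forms converge uniformly to $X$.

Theorem~\ref{thm_index2} gives contractible loops $x_n:\R/\Z\to N$ with $\dot x_n=T_nX_n(x_n)$, bounded periods $T_n$, and index $2$. By~\eqref{mu_rho} and Lemma~\ref{lem_topology}, their rotation number is $1$ with respect to every capping disk in $N$. By the Arzel\`a-Ascoli theorem, after passing to a subsequence, $T_n\to T$ and $x_n\to x$ in $C^1$, where $\dot x=TX(x)$. We have $T>0$. Otherwise $x$ is a point, and a local function with positive derivative along $X$ at that point would increase strictly along the loop $x_n$ for large $n$.

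So $x$ is a closed integral curve of $X$ which is contractible in $N$. Since $\gamma$ has infinite order, Lemma~\ref{lem_orbits} shows that $x$ is a closed Reeb orbit $P$ of $\lambda$ in $M\setminus K$. By Lemma~\ref{lem_topology} it has a capping disk in $M\setminus K$. Near this disk the forms converge in $C^\infty$, so $\rho(P)=\lim\rho(x_n)=1$. This contradicts ii) and proves the claim.

It follows that $\xi$ is tight on $M\setminus K\subset N$, and that the sphere defining the sum $Y\#M'$ bounds a ball. Since $\pi_1(Y)\neq1$, the ball lies on the side of $M'$. Hence $M'=S^3$ and $E$ is a solid torus. \qed

\section{Identifying the contact structure}

It remains to prove Proposition~\ref{prop_standard}. We match a neighborhood of $K$ and a spanning disk with those of the standard example. What is left is a tight ball.

\subsection{Adjusting the characteristic foliation}

Let $D$ be a disk as in the conclusion of Theorem~\ref{thm_elimination}. A closed leaf would bound an overtwisted disk. So, by the Poincar\'e-Bendixson theorem, every nonsingular leaf runs from the singular point to $\partial D$. Near the singular point the leaves are the rays $\{\vartheta={\rm const}\}$. Following the leaves thus defines an orientation preserving diffeomorphism $h_D:\partial D\to\R/2\pi\Z$.

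\begin{lemma}\label{lem_holonomy}
By changing $D$ near its singular point, one can make $h_D$ equal to any given orientation preserving diffeomorphism. The new disk still satisfies the conclusion of Theorem~\ref{thm_elimination}.
\end{lemma}

\begin{proof}
In the coordinates $(r,\vartheta,z)$, push a small disk around the origin down into a finger. We take the finger to be a surface of revolution with a flat tip, whose part between two heights $z_1<z_2$ is the cylinder $\{r=r_0\}$. The circles of revolution are transverse to $\xi$. So the only singular point is the center of the tip, which has the required form after a translation in $z$.

Now replace the cylinder by a graph $r=r(z,\vartheta)\in(0,r_0]$ with $r=r_0$ near both ends. Its leaves solve $d\vartheta/dz=-r^{-2}$. It is enough to show that the flow of this equation from $z_1$ to $z_2$ can be any orientation preserving diffeomorphism $G$ of the circle. Choose an isotopy from the identity to $G$, parametrized by $[z_1,z_2]$, whose velocity is $-r_0^{-2}$ near both ends. Compose it with a loop of rigid rotations that is stationary near both ends and makes many negative turns. The velocity $v$ can thereby be made at most $-r_0^{-2}$ everywhere, and we take $r=(-v)^{-1/2}$.
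\end{proof}

\subsection{Proof of Proposition~\ref{prop_standard}}

By Lemma~\ref{lem_disk}, $p$ and $q$ are coprime. Let $K_0\subset L(p,q)$ be the knot of Lemma~\ref{lem_model}. Choose coordinates~\eqref{tube} around $K$ and around $K_0$, with $m=-q$ in both cases. For small $\epsilon$ they define a contactomorphism $\Phi$ from a neighborhood of $U$ to a neighborhood of the corresponding tube around $K_0$. Lemma~\ref{lem_disk} gives meridian disks $D$ and $D_0$ of the two exteriors. They correspond under $\Phi$ near their boundaries, which have self-linking number $-1$.

Apply Theorem~\ref{thm_elimination} to both disks, and use Lemma~\ref{lem_holonomy} to arrange $h_D=h_{D_0}\circ\Phi$. Interpolating along the leaves, we get a diffeomorphism $D\to D_0$ that sends leaves to leaves, equals $\Phi$ near $\partial D$, and preserves the coordinates $(r,\vartheta)$ near the singular point. Together with $\Phi$ it extends to a regular neighborhood of $U\cup D$. The complement of this neighborhood is a ball, because the exterior is a solid torus, and the same holds in $L(p,q)$. Every diffeomorphism of $S^2$ extends over the ball~\cite{smale}. So we obtain an orientation preserving diffeomorphism $M\to L(p,q)$. Let $\xi'$ be the pull-back of $\xi_\std$.

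By construction $\xi$ and $\xi'$ have defining forms $\alpha_0$ and $\alpha_1$ that agree near $U$ and restrict to the same form $\kappa$ on $D$. We now follow Giroux~\cite{giroux}. If $y$ is a coordinate normal to $D$ and $\alpha_i=\kappa_i(y)+f_i\,dy$, then along $D$
\[
\alpha_i\wedge d\alpha_i=\big(f_i\,d\kappa+\kappa\wedge(df_i-\partial_y\kappa_i)\big)\wedge dy .
\]
This is linear in $(f_i,\partial_y\kappa_i)$. Hence the forms $\alpha_t=(1-t)\alpha_0+t\alpha_1$, $t\in[0,1]$, are contact forms near $U\cup D$. Gray's vector field $v_t\in\ker\alpha_t$ is defined by $i_{v_t}d\alpha_t=\alpha_0-\alpha_1$ on $\ker\alpha_t$. It vanishes near $U$, and it is tangent to $D$ because $\alpha_0-\alpha_1$ vanishes on $TD$. So its flow exists near $U\cup D$ for $t\in[0,1]$. Cutting it off, we get an isotopy of $M$ after which $\xi'=\xi$ near $U\cup D$.

The two structures now differ only on a compact subset of the interior of a ball in $M\setminus K$, and both are tight on this ball. By Theorem~\ref{thm_ball} they are isotopic. This proves Proposition~\ref{prop_standard}, and with it Theorem~\ref{main}. \qed

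\end{document}
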